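\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\To}{\longrightarrow}
\newcommand{\nat}{\mathbb{N}}

\begin{document}

\title{On the non-projectivity of the Banach lattice $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from the definitions alone, of the theorem of Avil\'es, Mart\'inez-Cervantes and Rodr\'iguez Abell\'an that the Banach lattice $c_0$ fails to be projective. It uses one explicit lattice of triangular matrices and no free Banach lattices. We also include brief proofs of their two companion results on $FBL[c_0]$.
\end{abstract}

\maketitle

\setlength{\parskip}{3mm}

\section{Introduction}

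The aim of this note is to give an elementary proof that $c_0$ is not a projective Banach lattice. This theorem is due to A. Avil\'es, G. Mart\'inez-Cervantes and J. D. Rodr\'iguez Abell\'an \cite[Theorem 2.4]{AMR19}, and it answers a question of B. de Pagter and A. W. Wickstead \cite[Question 12.11]{dPW15}. We exhibit a lattice quotient map onto $c_0$ which has no bounded positive right inverse. Thus, as in \cite{AMR19}, liftings of every norm are excluded. We also recover the other two results of \cite{AMR19}: the free Banach lattice $FBL[c_0]$ contains a complemented lattice isometric copy of $c_0$, and it is not projective.

All spaces are real, and operators and lattice homomorphisms are linear and bounded. We write $(e_n)_{n\in\nat}$ for the unit vector basis of $c_0$. The following notion comes from \cite{dPW15}.

\begin{defn}\label{projdef}
A Banach lattice $P$ is called \textit{projective} when the following holds for each closed ideal $J$ of each Banach lattice $X$. Given $\varepsilon>0$, any lattice homomorphism $T:P\To X/J$ is the composition of a lattice homomorphism $\hat T:P\To X$ of norm at most $(1+\varepsilon)\norm{T}$ with the quotient map.
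\end{defn}

The free Banach lattice over a Banach space $E$ will be needed only in Section~\ref{sec:compl}. By \cite{ART18}, there are a Banach lattice $FBL[E]$ and a linear isometry $\delta:E\To FBL[E]$ such that each operator $R$ from $E$ into a Banach lattice equals $\hat R\circ\delta$ for a unique lattice homomorphism $\hat R$, and $\|\hat R\|=\norm{R}$.

The proof in \cite{AMR19} presents $c_0$ as a quotient of the free Banach lattice generated by the non-empty finite subsets of $\nat$. It depends on the representation of that lattice by continuous functions on an infinite cube and on the formula for its norm from \cite{ART18}. A gliding hump argument then replaces points of the cube by disjointly supported ones. This method is refined in \cite[Theorem 1.2]{AMR20}, which is in turn the result applied to $c_0$ in the recent work \cite{KN26}. We keep the gliding hump idea of \cite[Lemma 2.3]{AMR19}, but choose a lattice in which it amounts to picking one large entry in a row of a matrix.

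Our lattice has a much older relative. T. Figiel, N. Ghoussoub and W. B. Johnson \cite{FGJ81} constructed positive quotient maps onto $c_0$ which preserve no copy of $c_0$ (see also \cite[Remark 1]{GJ}). As we recall their construction, one completes $\ell_1(c)$ under the gauge of a solid convex set built from the indicators of the sets $\{(i,j): i\leq n\leq j\}$, and sends a matrix to the limits of its rows. Such a map is a lattice homomorphism, so the theorem can also be deduced from their example. The idea of taking row limits of matrices should therefore be credited to them. The simplification here lies in starting from the explicit norm \eqref{norm}: no gauge or completion is needed, surjectivity is a telescoping sum, and the lower estimate is the definition of the norm. No result of \cite{AMR19}, \cite{AMR20} or \cite{FGJ81} is used below.

\section{Failure of projectivity for $c_0$}\label{sec:main}

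In this section we construct the quotient map and prove the main theorem. For a real function $f$ on $\{(n,k)\in\nat^2 : n<k\}$, put
\begin{equation}\label{norm}
\norm{f}=\sup\Big\{\sum_{j=1}^m |f(n_j,n_{j+1})| \ :\ m\in\nat,\ n_1<n_2<\dots<n_{m+1}\Big\}.
\end{equation}
Let $X$ consist of those $f$ with $\norm{f}<\infty$ for which the sequence of row limits
$$Qf=\Big(\lim_{k\to\infty}f(n,k)\Big)_{n\in\nat}$$
exists and belongs to $c_0$. We order $X$ pointwise.

\begin{lem}\label{quotient}
$X$ is a Banach lattice, and $Q$ is a lattice homomorphism which induces a lattice isometry of $X/\ker Q$ onto $c_0$.
\end{lem}

\begin{proof}
Limits commute with linear combinations and absolute values, so $X$ is a vector lattice and $Q$ preserves these operations. Formula \eqref{norm} is a supremum of lattice seminorms, and $|f(n,k)|\leq\norm{f}$. Hence it defines a lattice norm, and $\norm{Q}\leq 1$. A Cauchy sequence $(f_r)$ in $X$ converges uniformly to some $f$, so $Qf$ exists and is the limit of $(Qf_r)$ in $c_0$. As the sums in \eqref{norm} are finite, $\norm{f-f_r}\leq\sup_{s\geq r}\norm{f_s-f_r}\to 0$. Thus $X$ is complete.

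It remains to lift each $x\in c_0$ to some $f\in X$ with $\norm{f}\leq\norm{x}_\infty$. The numbers $t_k=\sup_{i\geq k}|x_i|$ decrease to $0$, so
$$f(n,k)=\operatorname{sign}(x_n)\,(|x_n|-t_k)^+$$
satisfies $Qf=x$. Since $|f(n,k)|\leq t_n-t_k$, each sum in \eqref{norm} is at most
$$\sum_{j=1}^m(t_{n_j}-t_{n_{j+1}})\leq t_1=\norm{x}_\infty,$$
as required.
\end{proof}

\begin{thm}\label{main}
No positive operator $S:c_0\To X$ satisfies $Q\circ S=id_{c_0}$. Consequently, $c_0$ is not a projective Banach lattice.
\end{thm}

\begin{proof}
Suppose that $S$ is such an operator. For each $n$ we have $\lim_k (Se_n)(n,k)=1$. Starting from $n_1=1$, we can therefore choose $n_{j+1}>n_j$ with $(Se_{n_j})(n_j,n_{j+1})\geq 1/2$. Given $m\in\nat$, let $f=S(e_{n_1}+\dots+e_{n_m})$. By positivity, $f\geq Se_{n_j}$ for $j\leq m$, and so
$$\frac m2\leq\sum_{j=1}^m f(n_j,n_{j+1})\leq\norm{f}\leq\norm{S}.$$
This is false for large $m$.

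If $c_0$ were projective, Definition~\ref{projdef}, applied to the lattice isometry $c_0\To X/\ker Q$ of Lemma~\ref{quotient}, would give a lattice homomorphism $S$ with $Q\circ S=id_{c_0}$. This is impossible, since lattice homomorphisms are positive.
\end{proof}

The same argument, applied to a lifting $S$ of the inclusion $\ell_p\To c_0$, gives $m/2\leq\norm{S}m^{1/p}$. So it also shows that $\ell_p$ is not projective for $1<p<\infty$, a result of \cite{AMR20}.

\section{Lattice complementation of $c_0$ in $FBL[c_0]$}\label{sec:compl}

We now turn to the results of \cite{AMR19} on $FBL[c_0]$, for which the universal property will suffice. The complementation theorem was extended to all spaces with a $1$-unconditional basis in \cite[Theorem 4.1]{AMRT} and, with another proof, in \cite[Theorem 8.3]{OTTT}. The argument below combines two known devices. The first is the standard way of making a sequence disjoint by taking positive parts, which to our recollection is also the tool used in \cite{OTTT}. The second is averaging over signs, which appears in scalar form in the proof of \cite[Lemma 3.3]{AMR19}.

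Let $T:FBL[c_0]\To c_0$ be the lattice homomorphism of norm one with $T\circ\delta=id_{c_0}$. For $n\in\nat$, define
$$d_n=|\delta(e_n)|,\qquad f_n=\Big(d_n-\sum_{k\neq n}2^{n-k}d_k\Big)^+.$$
The series converges absolutely in $FBL[c_0]$ because $\norm{d_k}=1$.

\begin{lem}\label{disjoint}
The elements $f_n$ are pairwise disjoint, $Tf_n=e_n$ for every $n$, and for all real numbers $a_1,\dots,a_m$,
$$\Big\|\sum_{n=1}^m a_nf_n\Big\|\leq\max_{n\leq m}|a_n|.$$
\end{lem}

\begin{proof}
For $n\neq k$, let $h=2^{-n}d_n-2^{-k}d_k$. Then $0\leq f_n\leq 2^nh^+$ and $0\leq f_k\leq 2^kh^-$, so $f_n\wedge f_k=0$. Since $Td_k=e_k$ for all $k$,
$$Tf_n=\Big(e_n-\sum_{k\neq n}2^{n-k}e_k\Big)^+=e_n.$$

For $\sigma\in\{-1,1\}^m$ let $x_\sigma=\sum_{n=1}^m\sigma_na_ne_n$, and put $g=2^{-m}\sum_\sigma|\delta(x_\sigma)|$. The triangle inequality gives $\norm{g}\leq\max_{n\leq m}|a_n|$. For $n\leq m$ we have $a_ne_n=2^{-m}\sum_\sigma\sigma_nx_\sigma$, whence $|a_n|f_n\leq|\delta(a_ne_n)|\leq g$. By disjointness,
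\begin{equation}\label{modulus}
\Big|\sum_{n=1}^m a_nf_n\Big|=\sum_{n=1}^m|a_n|f_n=\bigvee_{n=1}^m|a_n|f_n\leq g,
\end{equation}
and the estimate follows.
\end{proof}

\begin{thm}\label{complemented}
There is a lattice isometric embedding $u:c_0\To FBL[c_0]$ with $T\circ u=id_{c_0}$. Its range is complemented by the lattice homomorphism $u\circ T$, which is a projection of norm one.
\end{thm}

\begin{proof}
By Lemma~\ref{disjoint}, the assignment $e_n\mapsto f_n$ extends to an operator $u$ with $\norm{u}\leq 1$ and $T\circ u=id_{c_0}$. It is a lattice homomorphism by \eqref{modulus} and continuity. It is an isometry because $\norm{x}_\infty=\norm{Tux}_\infty\leq\norm{ux}\leq\norm{x}_\infty$. The assertion about $u\circ T$ follows from $T\circ u=id_{c_0}$ and $\norm{T}=1$.
\end{proof}

Combining this with Section~\ref{sec:main}, we obtain the last result of \cite{AMR19}.

\begin{thm}
The Banach lattice $FBL[c_0]$ also fails to be projective.
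\end{thm}

\begin{proof}
Otherwise, by Lemma~\ref{quotient}, there is a lattice homomorphism $\hat T:FBL[c_0]\To X$ with $Q\circ\hat T=T$. Then $\hat T\circ u$ is a positive right inverse of $Q$, contrary to Theorem~\ref{main}.
\end{proof}

\end{document}
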